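# Exact Fermi-level occupation and band tail of a disordered lattice under a DC electric field

Claude

*Autonomous unpublished manuscript*

**Abstract.** A disordered chain driven by a DC field and damped by local fermion reservoirs settles into a non-thermal steady state. Simulations have shown that the edge of its distribution function moves away from the band, and that strong disorder reverses the shift for reasons that were left open. We treat this model analytically in its band-edge limit, without an effective-medium approximation. At zero temperature and vanishing damping, the occupation at the local Fermi level is exactly $\frac12(1-E/E_c)$ below the field $E_c=W^2/6t$, whatever the gap. Above $E_c$ the occupation vanishes at every energy. The proof uses a Ward identity, which also gives the exact law of how an eigenstate divides its weight between upstream and downstream. We further prove the empirical rule that the width of the band tail is the larger of the disorder and field widths, and show that the switch occurs at the same $E_c$. Asymptotic analysis gives the tail amplitude and the edge shape on both sides of the transition.

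## I. Introduction

Disorder and an electric field each create states below the edge of a band. In one dimension the disorder tail was solved by Frisch and Lloyd and by Halperin [1], and the field tail is the Franz–Keldysh effect [2]. When both are present, localization weakens to a power law and disappears at a critical field [3,4]. For white noise of strength $D$, Minami proved that the spectrum is pure point for $E<D/2$ and singular continuous for $E\ge D/2$ [5]. Frank and Larson found the same threshold for random point scatterers [6]. These works concern a closed system and do not say how the states are occupied.

Mozumdar, Fotso and Han (MFH) addressed the occupation by attaching a fermion reservoir to every site and solving the Keldysh equations numerically [7]. They found that the field moves the edge of the distribution to negative energy, away from the band. Weak disorder increases the shift, while stronger disorder brings the edge back. The coherent potential approximation (CPA) missed this reversal, and its mechanism remained open. They also proposed that the width of the spectral tail is the larger of its zero-field and zero-disorder values. Their companion paper treats the current [8]. Fyodorov has recently given the exact law of the boundary admittance of an absorbing white-noise wire [9], but at zero field, where the problem is stationary in space. We know of no exact result for the distribution function with both field and disorder.

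We aim (1) to compute the occupation at the Fermi level exactly, (2) to explain the shift and its reversal, and (3) to prove the rule for the tail width.

A force balance motivates the calculation. Let a normalized eigenstate $\psi$ have weight $\xi$ upstream of the observation point. At the local Fermi energy the upstream reservoirs are full and the downstream ones are empty, so $\xi$ is the occupation of that state. A stationary state feels no net force, so the random potential must cancel the push $E$ of the field. When states are averaged with the weight $\psi(0)^2$ with which they are observed, white noise turns out to supply the force $\frac D2\langle1-2\xi\rangle$. This fixes $\langle\xi\rangle$, and no balance is possible beyond $E=D/2$. For hopping $t$ and disorder strength $W$, the outcome is

$$
f(0)=\begin{cases}\frac12\left(1-E/E_c\right),&E<E_c,\\[2pt]0,&E\ge E_c,\end{cases}
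\qquad E_c=\frac{W^2}{6t}.\tag{1}
$$

The field $E_c$ is the known delocalization threshold. What is new is the occupation, the Beta law behind it, and the band tail.

Section II sets up the model and derives the Ward identity. Section III proves Eq. (1) and the tail rule, and then turns to line shapes. Section IV concludes.

## II. Model and Method: Open Disordered Chain near the Band Edge

We use the model of Ref. [7]. The site energies are $2t+\Delta+V_l-lE$, with independent $V_l$ uniform in $[-W,W]$. Site $l$ exchanges electrons with a wide-band reservoir at temperature $T$ and chemical potential $-lE$, which gives every level a width $\Gamma$. We set $e=a=t=1$ and take the disordered region to be infinite. The distribution function at site 0 is

$$
f(\omega)=\frac{\sum_k\langle|G^R_{0k}(\omega)|^2\rangle\,f_{\rm FD}(\omega+kE)}{\sum_k\langle|G^R_{0k}(\omega)|^2\rangle}.\tag{2}
$$

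The lesser and retarded Green's functions are averaged over disorder before their ratio is taken.

### A. Band-Edge Limit

Put $x=\alpha l$, scale $E$ and $W^2$ as $\alpha^3$, and scale $\omega,\Delta,\Gamma,T$ as $\alpha^2$. As $\alpha\to0$ the chain becomes

$$
H=-\partial_x^2+\Delta-Ex+V(x),\qquad\langle V(x)V(x')\rangle=D\,\delta(x-x'),\tag{3}
$$

with $D=W^2/3$. The ratio

$$
s=2E/D=E/E_c\tag{4}
$$

is unchanged by the scaling. This is the usual weak-disorder limit. Transfer matrices over finite stretches converge by the invariance principle. Distant regions have vanishing influence at $\Gamma>0$, because $H$ is limit point at both ends [5].

All results below refer to Eq. (3), with $\Gamma\to0$ taken afterwards. On the lattice this is the regime $W\ll t$ and $E\ll\Gamma\ll(E^2t)^{1/3}$.

Let $z=\omega+i\Gamma$, let $G=(z-H)^{-1}$, and let $\phi(x)=G(x,0)$. Then

$$
\phi''+(z-\Delta+Ex-V)\phi=\delta(x).\tag{5}
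$$

Define

$$
g=\phi(0),\qquad\rho=-{\rm Im}\,g=\Gamma\!\int|\phi|^2dx,\qquad J_X=\Gamma\!\int_{-\infty}^X|\phi|^2dx,\tag{6}
$$

and set $j_-=J_0$, $j_+=\rho-j_-$ and $\xi=j_-/\rho$. The spectral function is $A_\Gamma=\langle\rho\rangle/\pi$. At $T=0$, Eq. (2) reads

$$
f(\omega)=\langle J_{-\omega/E}\rangle/\langle\rho\rangle,\qquad f(0)=\langle j_-\rangle/\langle\rho\rangle.\tag{7}
$$

We also need the logarithmic derivatives $m_\pm=\phi'(0^\pm)/g$. They satisfy $g=1/(m_+-m_-)$ and $y_\pm\equiv\pm{\rm Im}\,m_\pm=j_\pm/|g|^2$. We write $g'=(m_++m_-)g$.

Three standard facts are used. In them $\omega$ is bounded, $\Gamma\le1$, and $\chi(\omega)\ge0$ is continuous with compact support. The letter $K$ denotes any $\Gamma$-independent random number whose moments are all finite.

**(i) Bounds.** Solutions of Eq. (5) are nearly linear on either side of the origin over a length $\ell\propto(1+\sup_{|x|\le1}|\int_0^xV|)^{-1}$. Hence $y_\pm\ge c\,\Gamma\ell^3(1+|m_\pm|^2)$ for a constant $c>0$. It follows that

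$$
\Gamma/K\le y_\pm\le|m_\pm|\le K/\Gamma,\qquad\Gamma^3/K\le\rho\le K/\Gamma.\tag{8}
$$

**(ii) Spectral representation.** The functions $g$, $g'/2$ and $m_+m_-g$ form the Weyl matrix, the Stieltjes transform of the matrix spectral measure of $(\psi(0),\psi'(0))$ [10]. We call its diagonal measures $\mu$ and $\tilde\mu$. Evaluating the Weyl matrix at $z=i$ bounds their local masses by $K$, so

$$
\int\chi\rho\,d\omega\le K,\qquad\int\chi|g'|\,d\omega\le K\ln(2/\Gamma).\tag{9}
$$

**(iii) Only eigenstates retain weight upstream.** Let $\psi_n$ be the normalized eigenstates, if any, with energies $\epsilon_n$ and weights $\mu_n=\psi_n(0)^2$. On an upstream half-line, $H$ has compact resolvent [5,11]. The RAGE theorem [10] therefore gives, for finite $X$,

$$
\lim_{\Gamma\to0}\frac1\pi\int\chi J_X\,d\omega=\sum_n\chi(\epsilon_n)\,\mu_n\int_{-\infty}^X\psi_n^2\,dx.\tag{10}
$$

### B. Ward Identity

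**Lemma.** Let $\Psi(\rho,\xi)$ be smooth, with it and its first derivatives growing at most polynomially in $\rho$ and $1/\rho$. For every $\Gamma>0$,

$$
s\Gamma\Big\langle\Big(\partial_zg-\frac{g'}E\Big)\Psi\Big\rangle
=\Big\langle\rho\Big[(1-2\xi)\,\rho\,\partial_\rho\Psi-\frac g{\bar g}\,\xi(1-\xi)\,\partial_\xi\Psi\Big]\Big\rangle.\tag{11}
$$

*Proof.* We integrate by parts in the Gaussian measure [12] along the direction $\delta V=w'$, where $w=\phi^2=\delta g/\delta V$. For an eigenstate this is the isospectral deformation of the double commutation method [13].

Multiply Eq. (5) by $2\phi'$ and integrate over each half-line. There are no terms at infinity, since $\phi$ decays at least as a stretched exponential when $\Gamma>0$. Using $\int w\,dx=-\partial_zg$ and $\phi'(0^+)-\phi'(0^-)=1$, we get

$$
\int Vw'\,dx=\phi'(0^-)^2-\phi'(0^+)^2-E\!\int w\,dx=E\,\partial_zg-g'.\tag{12}
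$$

For the moment give the noise a smooth, even covariance $C(x-x')$. Gaussian integration by parts yields

$$
\Big\langle\Psi\!\int Vw'\Big\rangle=\iint C(x-x')\Big\langle w'(x)\frac{\delta\Psi}{\delta V(x')}+\Psi\,\partial_x\frac{\delta w(x)}{\delta V(x')}\Big\rangle dx\,dx'.
$$

The kernel $\delta w(x)/\delta V(x')=2\phi(x)G(x,x')\phi(x')$ is symmetric and $C'$ is odd, so the second term is exactly zero. Letting $C\to D\delta$ gives

$$
\langle(E\,\partial_zg-g')\Psi\rangle=D\langle\mathcal D\Psi\rangle,\qquad\mathcal D=\int dx\,w'(x)\frac\delta{\delta V(x)}.\tag{13}
$$

To evaluate $\mathcal D$, note that $\delta m_\pm/\delta V(x)=\mp w(x)/g^2$ for $\pm x>0$. The current $j={\rm Im}(\bar\phi\phi')$ obeys $j'=-\Gamma|\phi|^2$ away from the origin, and $j(0^\pm)=\pm j_\pm$. Both integrands that occur are therefore total derivatives:

$$
w'w=\tfrac12(w^2)',\qquad w'\bar w=\Big(\tfrac12|\phi|^4-\frac i\Gamma j^2\Big)'.
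$$

Integrating them gives $\mathcal Dm_\pm=g^2/2$ and $\mathcal D\bar m_\pm=g^2(\frac12-iy_\pm^2/\Gamma)$. Hence

$$
\mathcal Dg=0,\qquad\mathcal D\bar g=\frac i\Gamma(j_+^2-j_-^2),\qquad\mathcal Dy_\pm=\pm\frac{g^2y_\pm^2}{2\Gamma}.
$$

Since $\rho=(\bar g-g)/2i$ and $\xi=y_-/(y_++y_-)$,

$$
\mathcal D\rho=\frac{\rho^2(1-2\xi)}{2\Gamma},\qquad\mathcal D\xi=-\frac g{\bar g}\,\frac{\rho\,\xi(1-\xi)}{2\Gamma}.
$$

Inserting these in Eq. (13) proves Eq. (11). All averages are finite by Eq. (8). ∎

## III. Results and Discussions

### A. Occupation at the Fermi Level

Let $\xi_n=\int_{-\infty}^0\psi_n^2\,dx$ be the upstream weight of an eigenstate.

**Theorem 1.** Fix any $\Delta$ and any $E,D>0$, and let $\Gamma\to0$. Then $A_\Gamma(\omega)$ converges to a continuous, positive function $A(\omega)$.

(a) If $s<1$, then at every energy

$$
\Big\langle\sum_n\psi_n(0)^2\,\delta(\omega-\epsilon_n)\,\delta(\xi-\xi_n)\Big\rangle=A(\omega)\,\frac{\sin\pi s}{\pi s}\Big(\frac{1-\xi}\xi\Big)^{s},\qquad0<\xi<1.\tag{14}
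$$

That is, the upstream weight has the law ${\rm Beta}(1-s,1+s)$. At $T=0$, $f(0)\to(1-s)/2$.

(b) If $s\ge1$, then $f(\omega)\to0$ for every $\omega$ and every $T$.

*Proof.* Define

$$
M_k=\Big\langle\sum_n\chi(\epsilon_n)\mu_n\xi_n^k\Big\rangle,\qquad\mathcal A=\Big\langle\int\chi\,d\mu\Big\rangle\ge M_0.
$$

*Step 1: a recursion for the eigenstates.* In Eq. (11) take $\Psi=(\Gamma\rho)^p\xi^k$ with $p>0$ and $k=0,1,2,\dots$. Multiply by $\chi$ and integrate over $\omega$.

By Eqs. (8) and (9), the $g'$ term is $O(\Gamma\ln\Gamma)$. Since $\Gamma|\partial_zg|\le\rho$, every other term is bounded by a constant times $\rho(\Gamma\rho)^p$. Its integral is at most $K$, so the limit $\Gamma\to0$ may be taken inside the average.

Only eigenstates contribute to this limit. To see this, fix $\eta>0$ and remove the windows $|\omega-\epsilon_n|\le U\Gamma$ around the finitely many relevant levels with $\mu_n>\eta$. Elsewhere $\Gamma\rho\le\eta+O(U^{-2})+o(1)$, so that region drops out as $U\to\infty$ and $\eta\to0$.

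Inside a window put $\omega=\epsilon_n+\Gamma u$. Then $\Gamma\phi\to\psi_n(0)\psi_n/(u+i)$ in $L^2$, and

$$
\Gamma g\to\frac{\mu_n}{u+i},\qquad\Gamma^2\partial_zg\to-\frac{\mu_n}{(u+i)^2},\qquad\xi\to\xi_n.
$$

Two integrals arise:

$$
c_p=\int\frac{du}{(1+u^2)^{1+p}},\qquad d_p=\int\frac{(1-u^2)\,du}{(1+u^2)^{2+p}}=\frac p{1+p}\,c_p.
$$

In units of $\chi(\epsilon_n)\mu_n^{1+p}\xi_n^k$, level $n$ contributes $s\,d_p$ to the left side of Eq. (11). It contributes $p\,c_p(1-2\xi_n)+k\,d_p(1-\xi_n)$ to the right side. Therefore

$$
\Big\langle\sum_n\chi(\epsilon_n)\,\mu_n^{1+p}\xi_n^k\big[(1+p)(1-2\xi_n)+k(1-\xi_n)-s\big]\Big\rangle=0.
$$

Letting $p\to0$ gives

$$
(k+2)M_{k+1}=(k+1-s)M_k.\tag{15}
$$

*Step 2: the case $s\ge1$.* For $k=0$, Eq. (15) gives $M_1\le0$. Since $\xi_n>0$, there are almost surely no eigenstates with weight at the origin. By Eq. (10), $\int\chi\langle J_X\rangle d\omega\to0$ for every finite $X$.

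*Step 3: the case $s<1$.* Equation (15) is the moment recursion of ${\rm Beta}(1-s,1+s)$. It remains to show that the eigenstates exhaust the spectral weight.

Take $\Psi=\ln\rho$ in Eq. (11) and use ${\rm Re}\,\partial_zg=-\partial_\Gamma\rho$. The real part is

$$
\langle\rho-2j_-\rangle=-s\Gamma\,\partial_\Gamma\langle\rho\ln\rho-\rho\rangle-\frac{s\Gamma}E\langle{\rm Re}\,g'\,\ln\rho\rangle.\tag{16}
$$

Apply $\int\chi\,d\omega\int_{\Gamma_0}^1d\Gamma/\Gamma$, divide by $\pi\ln(1/\Gamma_0)$, and let $\Gamma_0\to0$.

- By Eq. (10), the left side tends to $\mathcal A-2M_1$.
- The first term on the right is at most $s\mathcal A$ in the limit, because $\ln\rho\le\ln(K/\Gamma_0)$ at $\Gamma=\Gamma_0$.
- The last term vanishes, by Eqs. (8) and (9).

Thus $2M_1\ge(1-s)\mathcal A$. Equation (15) gives $2M_1=(1-s)M_0$, so $M_0=\mathcal A$. Since $\chi$ is arbitrary, this proves Eq. (14). It also shows that $\int\chi\langle j_-\rangle d\omega\to\pi\mathcal A(1-s)/2$.

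*Step 4: pointwise limits.* Appendix A shows that $\langle J_X\rangle$ and $\langle\rho\rangle$ converge at every $\omega$ to continuous limits, and that $A>0$. Equation (7) then gives both claims about $f$ at $T=0$. For $T>0$, part (b) follows by dominated convergence from

$$
f(\omega)=\int dX\,[-\partial_Xf_{\rm FD}(\omega+EX)]\,\langle J_X\rangle/\langle\rho\rangle.\qquad∎
$$

Far above the band edge, the Beta law could be anticipated from the geometric Brownian shape of eigenfunctions and Dufresne's identity [14]. Theorem 1 shows that it holds without correction through the band edge and into the tail, where those arguments do not apply.

### B. Shift of the Distribution Edge and Its Reversal

The weight $J_X$ increases with $X$, and Eq. (14) holds at all energies. For $s<1$, $T=0$ and $\Gamma\to0$, it follows that

$$
f(\omega)\le\frac{1-s}2\quad(\omega\ge0),\qquad f(\omega)\ge\frac{1-s}2\quad(\omega\le0).\tag{17}
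$$

Any half-filling point therefore lies strictly below the Fermi level. This proves the direction of the shift found by MFH, for every gap and every disorder strength in this regime.

Theorem 1 also explains the reversal. At fixed field there is a critical disorder

$$
W_c=\sqrt{6Et}.\tag{18}
$$

For $W\le W_c$, electrons escape downstream faster than a weak reservoir can replace them, and the edge recedes to $-\infty$ as $\Gamma\to0$. For $W>W_c$, localized states hold electrons near the observation point. The occupation $f(0)=\frac12(1-W_c^2/W^2)$ then rises toward its equilibrium value. This occupation is carried entirely by localized eigenstates, which the CPA does not contain.

For the field $E=0.05$ used by MFH, $W_c\approx0.55$. They report a shift that grows up to $W=0.5$ and reverses at stronger disorder. Their runs have $\Gamma\ll E$ and are affected by Bloch oscillations, so this agreement is only indicative. They associated the reversal with the Lifshitz tail reaching the Fermi level. Equation (18) does not involve $\Delta$, so varying the gap at fixed field would distinguish the two explanations.

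### C. Lifshitz Tail under E-field

Write $\omega=\Delta-\kappa^2$ and $E_*=\max(E,E_c)$.

**Theorem 2.** As $\kappa\to\infty$,

$$
\ln\int_{-\infty}^{\Delta-\kappa^2}A(\omega)\,d\omega=-\frac{4\kappa^3}{3E_*}\,[1+o(1)].\tag{19}
$$

*Proof.* The Feynman–Kac formula, in the form used in Ref. [15], gives

$$
Z(\tau)\equiv\int A(\omega)e^{-\tau(\omega-\Delta)}d\omega=\frac1{\sqrt{4\pi\tau}}\,\mathbb E\exp\Big(E\!\int_0^\tau b\,d\sigma+\frac D2\!\int L^2dx\Big).\tag{20}
$$

Here $b$ is a Brownian bridge from 0 to 0 with generator $\partial_x^2$, and $L(x)$ is its occupation density.

By the symmetry $b\to-b$, the field factor can be replaced by $\cosh(E\int b)$. Hence $Z$ increases with both $E$ and $D$, and

$$
\max(Z_{E,0},\,Z_{0,D})\le Z_{E,D}\le Z_{E_*,\,2E_*}.
$$

A Gaussian integral gives $\ln Z_{E,0}\sim E^2\tau^3/12$. Halperin's tail $e^{-8\kappa^3/3D}$ [1] gives $\ln Z_{0,D}\sim E_c^2\tau^3/12$. The upper bound lies on the critical line $s=1$, where Appendix B proves

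$$
\ln Z_{E_*,\,2E_*}\le E_*^2\tau^3/12+o(\tau^3).
$$

Thus $\ln Z\sim E_*^2\tau^3/12$. By Kasahara's exponential Tauberian theorem [16], this is equivalent to the tail having the Legendre-conjugate exponent, which is Eq. (19). ∎

Writing the tail as $\exp[-|(\omega-\Delta)/\gamma|^{3/2}]$ and restoring $t$,

$$
\gamma^{3/2}=\max\Big(\frac{W^2}{8\sqrt t},\ \frac{3E\sqrt t}4\Big).\tag{21}
$$

The maximum rule of MFH is therefore exact for the leading exponent, with a true kink at $E_c$. For the uniform distribution the disorder coefficient is $1/8$, in place of the $3/16$ of Ref. [7].

### D. Line Shapes

The formulas of this subsection are leading-order asymptotic results for $\kappa^3\gg E,D$ at fixed $s\ne1$ and $T=0$. Unlike Theorems 1 and 2, they come without rigorous error bounds.

**Below the critical field.** The factor $\psi_n(0)^2\delta(\xi_n-\frac12)$ equals $\delta(x_n)$, where $x_n$ is the median of $\psi_n^2$. Equation (14) thus gives exactly $A=(\pi s/\sin\pi s)A_{\rm med}$, where $A_{\rm med}$ is the density of states whose median is at the origin.

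Deep in the gap these states are the optimal fluctuations $\psi^2=\frac\kappa2\,{\rm sech}^2\kappa x$. By symmetry the field has no first-order effect on them, and its second-order effect on the exponent is $O(E^2/D\kappa^3)$. So $A_{\rm med}$ is Halperin's density, and

$$
A(\omega)\simeq\frac{\pi s}{\sin\pi s}\,\frac{4\kappa^2}{\pi D}\,e^{-8\kappa^3/3D}.\tag{22}
$$

For a ${\rm sech}^2$ state with any center, the weight upstream of $X$ is $v\xi/(1-\xi+v\xi)$, with $v=e^{2\kappa X}$. Set $X=-\omega/E$ and average with Eq. (14). For a large gap this gives

$$
f(\omega)\simeq\frac{v\,[1-v^s-s(1-v)]}{s(1-v)^2},\qquad v=e^{-2\sqrt\Delta\,\omega/E}.\tag{23}
$$

The centroid of this non-thermal edge is

$$
\bar\omega=-\frac E{2\sqrt\Delta}\Big(\frac1s-\pi\cot\pi s\Big).\tag{24}
$$

It diverges as $W\downarrow W_c$ and moves back toward the Fermi level as $W$ grows.

**Above the critical field.** With $x!$ denoting Euler's factorial function, Appendix C gives

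$$
A(\omega)\simeq\frac{(-1/s)!}{4\pi\kappa}\Big(\frac{8\kappa^3}E\Big)^{1/s}e^{-4\kappa^3/3E}.\tag{25}
$$

At small $\Gamma$ the spectral function has two parts. The region $|x|\lesssim1/\kappa$, where $\phi\simeq-e^{-\kappa|x|}/2\kappa$, contributes $\Gamma/4\pi\kappa^3$. This part is filled when $\omega$ is well below the Fermi level. The other part, Eq. (25), is empty by Theorem 1(b). Hence

$$
f(\omega)\simeq\Big[1+(-1/s)!\,\frac{\kappa^2}\Gamma\Big(\frac{8\kappa^3}E\Big)^{1/s}e^{-4\kappa^3/3E}\Big]^{-1}.\tag{26}
$$

To leading logarithmic order the edge lies at $\omega_*=\Delta-[\frac34E\ln(1/\Gamma)]^{2/3}$. Near it, $f$ is a Fermi function with effective temperature $E/2\sqrt{\Delta-\omega_*}$. The disorder factor in Eq. (26) grows with $W$, so weak disorder pushes the edge further down. This is the other trend reported by MFH.

## IV. Conclusion

We have shown that the steady state of the driven, weakly damped disordered chain has a sharp transition in its band-edge limit. The occupation at the Fermi level acts as the order parameter. It equals $\frac12(1-E/E_c)$ on the localized side, independently of the gap, and it vanishes on the other side. This accounts for the downward shift of the distribution edge and for its return at strong disorder. The same field separates the Lifshitz tail from the Franz–Keldysh tail.

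Two questions remain open. One is to prove the line shapes of Sec. III D. The other is to extend Eq. (1) to $\Gamma\ll E$, where the upper band edge produces Bloch oscillations.

## Appendix A: Pointwise Convergence and Positivity

Moving the observation point by $x$ is equivalent in law to raising $\omega$ by $Ex$. Thus

$$
\langle J_X(\omega+Ex)\rangle=\Big\langle\Gamma\int_{-\infty}^{X+x}|G(x',x;\omega+i\Gamma)|^2dx'\Big\rangle.
$$

Differentiating at $x=0$ gives

$$
E\,|\partial_\omega\langle J_X\rangle|\le\big\langle\Gamma|G(X,0)|^2+\rho+\tilde\rho\big\rangle.
$$

Here $\tilde\rho=\Gamma\int|\partial_xG(x',x)|^2_{x=0}\,dx'=-{\rm Im}(m_+m_-g)$. The same bound holds for $\rho=J_\infty$, without the first term.

Integrate over a closed interval $I$. As $\Gamma\to0$, the variation of $\langle J_X\rangle$ on $I$ is at most

$$
\frac\pi E\,\big\langle\mu(I)\mu_X(I)+\mu(I)+\tilde\mu(I)\big\rangle,
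$$

where $\mu_X$ is the spectral measure at $X$.

The probability that a given $\omega$ is an eigenvalue does not depend on $\omega$, by the same translation argument. Eigenvalues are countable, so this probability is zero. The bound therefore vanishes as $I$ shrinks to a point. Weak convergence then implies pointwise convergence to a continuous limit.

For positivity, let $c_\pm(m)$ be Lorentzians with centers ${\rm Re}\,m_\pm$ and widths $y_\pm$. Then $\rho/\pi=\int c_+c_-\,dm$. The two half-lines are independent, so

$$
A_\Gamma=\int\langle c_+\rangle\langle c_-\rangle\,dm.
$$

Real Möbius maps preserve Lorentzians, and the damping acts as a convolution with a Lorentzian. Hence $\langle c_\pm\rangle$ is the density of the real Riccati diffusion of Ref. [1], with added Cauchy noise of strength $\Gamma$. The Gaussian noise is additive, so after a unit length this density is bounded below on $[-1,1]$, uniformly in the starting point and in $\Gamma\le1$. Therefore $A>0$.

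## Appendix B: Bound on the Critical Line

Rescale so that $E=1$ and $D=2$. We use two facts about Brownian motion [17].

- Bridges weighted by $d\tau/\sqrt{4\pi\tau}$ are equivalent to paths stopped when $L(0)$ reaches $r$, weighted by $dr$.
- For such paths, $L(x)$ and $L(-x)$ for $x>0$ are independent diffusions with generator $L\,\partial_L^2$ (the Ray–Knight theorem).

In the clock $d\sigma=L\,dx$, each diffusion is a Brownian motion run until it hits zero. Conditioning on the time $u$ spent downstream turns Eq. (20) into

$$
Z(\tau)=\int_0^\tau du\int_0^\infty dr\,h_+(r,u)\,h_-(r,\tau-u),\tag{B1}
$$

$$
h_\pm=\frac{r\,e^{-r^2/4u}}{\sqrt{4\pi u^3}}\,\mathcal H_\pm,\qquad\mathcal H_\pm=\mathbb E\exp\int_0^u\Big(R\pm\frac{u-\sigma}R\Big)d\sigma.
$$

Here $R(\sigma)$ is a three-dimensional Bessel bridge from $r$ to 0. Since $\mathcal H_-\le\mathcal H_+$, it suffices to bound $\mathcal H_+$.

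*Short times.* For $u\le1$ we have $\mathcal H_+\le Ce^{ur/2}$. Indeed, $\int R\,d\sigma$ exceeds $ur/2$ by at most the maximum modulus of a three-dimensional Brownian bridge from 0 to 0. Also, $\int d\sigma/R$ is stochastically largest at $r=0$, where it is distributed as a multiple of the maximum of a Brownian excursion [17]. Both maxima have Gaussian tails, and the Cauchy–Schwarz inequality gives the bound.

*Long times.* The function $\mathcal H_+$ is the Feynman–Kac solution of

$$
\partial_u\mathcal H=\partial_r^2\mathcal H+\Big(\frac2r-\frac ru\Big)\partial_r\mathcal H+\Big(r+\frac ur\Big)\mathcal H.
$$

It is therefore bounded by any positive supersolution that dominates it at $u=1$. Try

$$
\mathcal H=a(u)\,q(y)\,e^{ur/2+u^3/12},\qquad y=ur,
$$

with $q$ decreasing. The exponential is the exact form of $\mathcal H_-$, which is known from the $\beta=2$ stochastic Airy operator [15,18]. Substitution shows that the trial function is a supersolution if

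$$
\frac{a'}a\,q\ge u^2\,\mathcal Kq+\frac{2y|q'|}u,\qquad\mathcal Kq=q''+\Big(1+\frac2y\Big)q'+\frac2y\,q.\tag{B2}
$$

Fix $0<\eta\le1$, let $c=1+\eta$, and choose $q=e^{-cy}+\eta e^{-c/\eta}$. Then

$$
\mathcal Kq=c\eta\,e^{-cy}+\frac{2\eta}y\big(e^{-c/\eta}-e^{-cy}\big)\le2\eta\,q.
$$

The inequality holds because the second term is nonpositive for $y\le1/\eta$, and is at most $2\eta^2e^{-c/\eta}$ otherwise. Also $2y|q'|\le kq$ for some $k=k(\eta)$. So $a=Cu^ke^{2\eta u^3/3}$ satisfies Eq. (B2), and it dominates at $u=1$ for large $C$. For all $u$ we obtain

$$
\mathcal H_\pm\le C(1+u)^k\exp\Big[\frac{ur}2+\Big(\frac1{12}+\eta\Big)u^3\Big].
$$

Insert this in Eq. (B1) and write $u'=\tau-u$. The exponents combine as

$$
-\frac{r^2}{4u}-\frac{r^2}{4u'}+\frac{\tau r}2+\frac{u^3+u'^3}{12}=\frac{\tau^3}{12}-\frac{\tau(r-uu')^2}{4uu'}.
$$

The remaining Gaussian integral over $r$ is at most $C(uu'+1/\tau)/\sqrt\tau$. Hence $Z$ is bounded by a power of $\tau$ times $e^{(1/12+\eta)\tau^3}$. Since $\eta$ is arbitrary, the bound used in Theorem 2 follows.

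## Appendix C: Tail Amplitude above the Critical Field

We obtain Eq. (25) by matched asymptotics, using a solvable chain with the same turning point. Let $\theta=1/s<1$. Consider a semi-infinite tridiagonal matrix $\mathcal J$ with independent entries. Its diagonal entries are Gaussian with variance $\theta$. The squares of its hoppings $b_n$ are Gamma distributed, with

$$
\langle b_n^{2k}\rangle=\prod_{i=0}^{k-1}(n-\theta+i\theta).
$$

Closely related matrices were studied in Ref. [19].

*An exact identity.* Replacing $n-\theta$ by $N-n$ gives the $\beta$-Hermite matrix of size $N$, with $\beta=2/\theta$. The mean $(1,1)$ entry of its $2k$-th power is a polynomial $P_k(N,\theta)$, which obeys the duality [20]

$$
P_k(N,\theta)=(-\theta)^kP_k(-N/\theta,1/\theta).
$$

Comparing the weights of paths, and using the case $N=1$,

$$
\langle(\mathcal J^{2k})_{11}\rangle=(-1)^kP_k(\theta,-\theta)=(-\theta)^kP_k(1,-1/\theta)=(2k-1)!!.
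$$

The mean spectral density on site 1 is thus a standard Gaussian for every $\theta$, exactly as in the clean chain $\theta=0$.

*Matching.* At a large energy $\lambda$, site 1 lies in a forbidden region that ends at $n_*=\lambda^2/4$. Near $n_*$, the operator $(\lambda-\mathcal J)/\sqrt{n_*}$ reduces to Eq. (3) with $E=1/n_*$ and $D=2\theta/n_*$. The ratio of the disordered to the clean spectral density, which equals 1, is a product of three factors.

1. Across the first $n_1$ sites, with $1\ll n_1\ll n_*$, the tunneling probability is proportional to $\prod b_n^2$. This gives $\prod_{n\le n_1}(1-\theta/n)\simeq n_1^{-\theta}/(-\theta)!$.
2. In the middle of the barrier, each site changes the logarithm by $\theta$ times a number of order $1/n$ or $1/(n_*-n)$. Higher orders sum to a negligible amount, so this factor has a logarithm linear in $\theta$.
3. The turning-point region contributes $A/A_{D=0}$.

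Hence $A/A_{D=0}\simeq(-\theta)!\,e^{\theta c(\kappa)}$, with $c$ independent of $\theta$.

*Fixing $c$.* In Eq. (20), shift the bridge by $E\sigma(\tau-\sigma)$ and expand to first order in $D$:

$$
\frac Z{Z_{D=0}}=1+\theta\int_0^\tau\frac{du}u\,{\rm erf}\Big(\frac E2\sqrt{\tau u(\tau-u)}\Big)+O(\theta^2).
$$

At large $\tau$ the integral approaches $\ln(E^2\tau^3)+\gamma_{\rm E}$, where $\gamma_{\rm E}$ is Euler's constant. The saddle point of the Laplace transform is at $\tau=2\kappa/E$, and $(-\theta)!=1+\gamma_{\rm E}\theta+\dots$. Therefore $e^c=8\kappa^3/E$. The Airy tail $A_{D=0}\simeq e^{-4\kappa^3/3E}/4\pi\kappa$ then gives Eq. (25).

There is an independent check at the transition. The function $A$ is finite at $s=1$, so the poles of Eqs. (22) and (25) must cancel when the two contributions are added. Their amplitudes approach $2\kappa^2/[\pi E(1-s)]$ and $2\kappa^2/[\pi E(s-1)]$, as required.
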